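# Neutron Electric Dipole Moment in the Standard Model: Quark Electric and Chromoelectric Moments with Full Mass Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the three-loop electric and chromoelectric dipole moments of the $u$, $d$ and $s$ quarks at order $G_F^2\alpha_s$, without expanding in $M_W^2/m_t^2$ or in ratios of the internal quark masses. The results are one-dimensional integrals. For the electric moments their leading asymptotics reproduces the formulas of Czarnecki and Krause, but with the same input the full $d$ quark moment is 2.6 times larger. We also sum the leading logarithms of $M_W/m_b$ to all orders in QCD.

&nbsp;

The electric dipole moment (EDM) of the neutron is one of the most sensitive tests of time reversal symmetry. The present limit is [1]

$$|d_n|<1.8\times10^{-26}\ e\,\text{cm},\tag{1}$$

and the next experiments aim at $10^{-27}\ e$ cm [2]. The phase of the Cabibbo-Kobayashi-Maskawa (CKM) matrix contributes far below this level. Its largest effect is thought to arise at long distances, with estimates starting near $10^{-32}\ e$ cm [3]. The part accessible to perturbation theory includes the EDM and the chromoelectric moment (CEDM) of the quarks,

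$$\mathcal L=-\tfrac i2\,\bar q\,\sigma^{\mu\nu}\gamma_5\left(d_qF_{\mu\nu}+\tilde d_q\,g_sG_{\mu\nu}\right)q ,\tag{2}$$

which enter $d_n$ with comparable weights [4].

These moments vanish at two loops [5]. Khriplovich [6] obtained the three-loop effect with logarithmic accuracy in the Fermi theory. Czarnecki and Krause [7] then found all non-leading logarithms and constants of $d_d$ and $d_u$ in the limit $m_s\ll m_c\ll m_b\ll M_W\ll m_t$. They discovered a strong cancellation in $d_d$, and warned that the omitted terms of order $M_W^2/m_t^2$ and $m_c^2/m_b^2$ could therefore change it by about a factor of two.

To our knowledge those terms have not been calculated, and the CEDM is not known beyond logarithmic accuracy. Hamzaoui and Pospelov [8] studied both moments with a fourth generation, and found the purely electroweak three-loop terms negligible in the standard model. Very recently Jin, Geng and Liu [9] reduced the three-loop Weinberg operator to a one-dimensional integral with exact masses. That amplitude contains no virtual gluon and does not determine the moments (2).

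Here we obtain both moments at order $G_F^2\alpha_s m_q$ for arbitrary $m_t/M_W$ and arbitrary ratios of the lighter internal masses. We use the two Fermi theory topologies of Ref. [6] and, as in Ref. [7], replace the top loop by local operators. Each diagram then consists of one-loop functions joined by a gluon, and can be integrated down to the gluon virtuality.

We take $D_\mu=\partial_\mu+ie\,e_qA_\mu+ig_sT^aA^a_\mu$, $\kappa=2\sqrt2\,G_F$ and $J=\mathrm{Im}\,V_{us}V_{cb}V^*_{ub}V^*_{cs}$. Below $M_W$ the interaction is

$$\mathcal L=-\kappa V^*_{UD}V_{U'D'}(\bar D\gamma^\mu P_LU)(\bar U'\gamma_\mu P_LD')+\frac{\kappa V^*_{tD}V_{tD'}}{16\pi^2}\,\bar D\sigma^{\mu\nu}(C_7eF_{\mu\nu}+C_8g_sG_{\mu\nu})(m_{D'}P_R+m_DP_L)D',\tag{3}$$

plus the gluon penguin, which is included in Eq. (11) below. Here $U,U'=u,c$ and $D,D'=d,s,b$. The top mass enters through three known functions of $x_t=m_t^2/M_W^2$ [10]:

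$$\begin{aligned}
E_0&=-\tfrac23\ln x_t+\frac{x_t(18-11x_t-x_t^2)}{12(1-x_t)^3}+\frac{x_t^2(15-16x_t+4x_t^2)}{6(1-x_t)^4}\ln x_t,\\
C_7&=\frac{3x_t^3-2x_t^2}{4(x_t-1)^4}\ln x_t-\frac{8x_t^3+5x_t^2-7x_t}{24(x_t-1)^3},\\
C_8&=-\frac{3x_t^2}{4(x_t-1)^4}\ln x_t-\frac{x_t^3-5x_t^2-2x_t}{8(x_t-1)^3}.
\end{aligned}\tag{4}$$

For $x_t\to\infty$ they tend to $1/12$, $-1/3$ and $-1/8$.

Only double insertions of these operators contribute. An amplitude feels the phase only if it distinguishes $c$ from $u$ and also distinguishes the down-type quarks. The coefficient of a single operator of order $G_F^2$ is a polynomial in the light masses. To make both distinctions it would have to be a squared mass multiplying a product of two flavor-diagonal currents, one of which is closed into a loop. Such a product is Hermitian and conserves CP.

Two topologies remain. In the *chain*, two flavor-changing vertices follow each other on the quark line. In the *nested* diagram, one such vertex sits inside a loop closed on the other four-quark operator. Divergences of subdiagrams cancel in the flavor sums and the last integral converges, so four-dimensional Dirac algebra suffices.

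We treat the two moments together by using a constant external field $\mathsf tF_{\mu\nu}$, where $\mathsf t$ is a charge or a color matrix. On a quark line of type $q$ we write $T^aT^a\mathsf t\to A_q$ and $T^a\mathsf tT^a\to A_q-n$. With $C_F=4/3$, and $C$ the coefficient of the dipole that absorbs the external field,

$$\begin{array}{lllll}
\mathcal D_q=d_q/e:&A_u=\tfrac89,&A_d=-\tfrac49,&n=0,&C=C_7,\\[2pt]
\mathcal D_q=\tilde d_q:&A_u=\tfrac43,&A_d=\tfrac43,&n=\tfrac32,&C=C_8 .
\end{array}\tag{5}$$

Let $\hat p=\gamma^\mu p_\mu$, $\Sigma=\sigma^{\mu\nu}F_{\mu\nu}$ and $\mathcal P=iD$. In the background field method [11], with straight Wilson lines factored out, the quark propagator is $iS$ and that of the virtual gluon $a_\mu$ is $-ig_s^2\mathcal K^{-1}$:

$$S(p)=\frac{\hat p+m}{p^2-m^2}+\mathsf t\,\frac{\{\hat p+m,\Sigma\}}{4(p^2-m^2)^2},\qquad \mathcal K_{\mu\nu}=\mathcal P^2g_{\mu\nu}-2i\,\mathsf tF_{\mu\nu}.\tag{6}$$

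On gluons $\mathsf t$ acts as a commutator. Successive operators multiply according to $AB-\frac i2\mathsf tF_{\alpha\beta}\partial^\alpha A\,\partial^\beta B$, with derivatives taken in momentum.

Write the CP-odd amplitude for a quark of mass $m$ and momentum $p$ as $iJ\kappa^2\,\bar qOq+\text{h.c.}$ The equation of motion gives $\mathcal D_q=2J\kappa^2m\,\mathcal E[O]$, where the linear map $\mathcal E$ is defined by

$$\mathcal E[\hat p\Sigma P_L]=\mathcal E[m\Sigma P_L]=1,\qquad \mathcal E[\Sigma\hat pP_L]=\mathcal E[m\Sigma P_R]=-1 .\tag{7}$$

Hermitian structures give zero. A field-free term $m\,p^2P_L$ contributes through $\mathcal P^2=m^2+\mathsf t\Sigma/2$.

We include in $\mathcal E$ the expansion in $p$ and $m$, and the average over directions of the gluon momentum $k$. With $\tau=-k^2$, the gluon loop becomes $(\alpha_s/4\pi)\int_0^\infty\tau\,d\tau$. All contributions carry the factor

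$$\mathcal N_q=\frac{JG_F^2\alpha_sm_q}{96\pi^5}.$$

Define the dual tensor $F'$ by $\sigma^{\mu\nu}F'_{\mu\nu}=\gamma_5\Sigma$, and set

$$\begin{aligned}
&v_\nu=ik^\mu F_{\mu\nu},\qquad w_\nu=ik^\mu F'_{\mu\nu},\\
&M_{\mu\nu}=k_\mu w_\nu+w_\mu k_\nu,\qquad N_{\mu\nu}=k_\mu v_\nu-v_\mu k_\nu+i\tau F_{\mu\nu}.
\end{aligned}\tag{8}$$

The algebra below uses $[\hat k,\Sigma]=4\hat v$, $\{\hat k,\Sigma\}=4\hat w\gamma_5$, $\gamma^\mu\Sigma\gamma_\mu=0$ and $\gamma^\mu\hat k\Sigma\gamma_\mu=2\Sigma\hat k$.

After a Fierz transformation every quark loop is a current,

$$j_\mu=-i\int\frac{d^4l}{(2\pi)^4}\,\mathrm{tr}\,[\gamma_\mu P_LS_1(l+k)\gamma_\nu S_2(l)]\,a^\nu\equiv T_{\mu\nu}a^\nu .$$

Let $\bar x=1-x$ and $\Delta_{12}=xm_1^2+\bar xm_2^2+x\bar x\tau$. With the field on line 1 (upper choice) or line 2 (lower choice), Eq. (6) gives, up to a mass-independent constant,

$$8\pi^2T=\int_0^1dx\begin{Bmatrix}x\\ \bar x\end{Bmatrix}\left[\frac{x\bar x(M\pm N)+im_1m_2(F'\mp F)}{\Delta_{12}}\pm iF\ln\Delta_{12}\right].\tag{9}$$

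The $m_1m_2$ term is absent if the second vertex is left-handed. We shall need

$$\Pi_q=6\int_0^1dx\,x\bar x\ln\frac{\Delta_{qq}}{M_W^2},\qquad h_q=\int_0^1dx\,\frac{m_q^2}{\Delta_{qq}},\qquad r_q=\frac{m_q^2}{\tau+m_q^2}.\tag{10}$$

Primes on scalar functions of $\tau$ denote $d/d\tau$.

For equal masses, gauge invariance fixes the constants in Eq. (9). Including the zero-field term,

$$j_\mu=-\frac1{24\pi^2}\Big[\Pi(\mathcal K)(\mathcal K-\mathcal P\mathcal P)+\frac{\eta}{\tau}\,\mathsf tN\Big]_{\mu\nu}a^\nu+\frac{h-1}{16\pi^2}\Big(iF'-\frac M\tau\Big)_{\mu\nu}\{\mathsf t,a^\nu\},\tag{11}$$

where $\Pi(\mathcal K)$ means $\tau\to-\mathcal K$, and $\eta=\tau\Pi'+\frac32(h-1)$. To obtain this form, note that the first term in the bracket is transverse and has the correct zero-field limit. The parity-even remainder is then transverse and antisymmetric, hence proportional to $N$. Its coefficient follows by comparing the $k_\mu v_\nu$ terms, using

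$$\mathcal P_\mu f\mathcal P_\nu=fk_\mu k_\nu-\tfrac i2\mathsf tfF_{\mu\nu}+\mathsf tf'(k_\mu v_\nu-v_\mu k_\nu).$$

Equation (11) also describes the top penguin, with $\Pi_t=-\frac32E_0$ and $h_t=1$. This is because $E_0\to-\frac23\ln x_t$ for a light quark, matching $\Pi_q(0)$.

We now evaluate the chain for the $d$ quark. The vertex $D'\to D$ is $\kappa\sum_UV^*_{UD}V_{UD'}\Gamma_U$, where $\Gamma_U=-\gamma^\mu P_Lj^U_\mu$ and $\Gamma_t$ contains in addition the dipoles. By unitarity,

$$O=\big[(\Gamma_t-\Gamma_u)S_D(\Gamma_c-\Gamma_u)\big]_{D=b}-\big[\cdots\big]_{D=s}.$$

Leave out the dipoles for the moment. The parity-even parts of the two currents are functions of one operator $\mathcal K$, plus transverse terms. Their product is symmetric in the two flavors and drops out. So does the term proportional to $M$.

What is left of the correlator of the two currents is $-ig_s^2(2A_u-n)\,\mathcal W_{uct}\,iF'_{\mu\nu}/(384\pi^4)$, where

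$$\mathcal W_{123}=(\Pi_3-\Pi_1)(h_2-h_1)-(h_3-h_1)(\Pi_2-\Pi_1).\tag{12}$$

Let $q=p-k$. Then $iF'_{\mu\nu}\gamma^\mu\hat q\gamma^\nu P_L=\frac12[\hat q,\Sigma]P_L$, and $q/(q^2-m_D^2)$ averages to $-p\,(1-r_D^2)/2\tau$. The chain therefore contributes

$$\mathcal N_d\,(A_u-\tfrac n2)\int d\tau\,\mathcal W_{uct}\,(r_b^2-r_s^2).$$

In the nested diagram the inner loop is the zero-field part of Eq. (11), taken in the combination $s-b$. It acts as a left-handed source on an outer loop of $c$ and $u$ quarks. The CKM phase selects the part of that loop which is odd under exchange of the two masses. This part vanishes at zero field, and Eq. (9) gives for it

$$\frac1{8\pi^2}\Big[(\rho'N+i\rho F)_{\mu\nu}\{\mathsf t,a^\nu\}+\rho'M_{\mu\nu}[\mathsf t,a^\nu]\Big],\qquad\rho=\int_0^1dx\,(2x-1)\ln\Delta_{12}.\tag{13}$$

The gluon must end on the external quark, since no vector can be formed from $F$ alone. For a tensor $Z$ let

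$$\mathcal E_1[Z]=\mathcal E\Big[Z_{\mu\nu}\gamma^\mu P_L\frac{2p^\nu-\hat k\gamma^\nu}{k^2-2p\cdot k}\Big].$$

Terms proportional to $k_\nu$ give zero, and

$$\mathcal E_1[iF]=\frac1\tau,\qquad\mathcal E_1[iF']=\frac1{2\tau},\qquad\mathcal E_1[k_\mu v_\nu]=-\frac12,\qquad\mathcal E_1[k_\mu w_\nu]=0 .\tag{14}$$

The diagram equals $2\mathcal N_d\int\tau\,d\tau\,(\Pi_s-\Pi_b)$ times $\mathcal E_1$ of the bracket in Eq. (13). This is $\mathcal N_d(A_u-\frac n2)\int d\tau\,(\Pi_s-\Pi_b)R_{cu}$, with

$$R_{12}=4\rho+2\tau\rho'=2\int_0^1dx\,\frac{xm_1^2-\bar xm_2^2}{\Delta_{12}}.\tag{15}$$

The last form follows by integrating $\rho$ by parts in $x$.

Next come the dipoles in the chain. In this paragraph and in Table I, $\Pi$, $h$ and $\eta$ stand for $c-u$ differences, $r=r_D$, and $\bar r=1-r$. The $\mathcal P\mathcal P$ term of Eq. (11) is a gauge transformation of the virtual gluon and may be omitted. The dipole and the adjacent propagator produce

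$$\mathcal Q=\frac{m_D^2+m\hat q}{q^2-m_D^2}.$$

If the dipole absorbs the virtual gluon, its vertex is $X^\nu=[\hat k,\gamma^\nu]$. For $\mathcal E_2[Z]=\mathcal E[X^\nu\mathcal Q\gamma^\mu P_LZ_{\mu\nu}]$ we find

$$\begin{aligned}
\mathcal E_2[k_\mu v_\nu]&=-\tfrac12\tau r\bar r+\tfrac12\tau\bar r,&\qquad\mathcal E_2[iF]&=\tfrac12r\bar r-\tfrac32\bar r,\\
\mathcal E_2[k_\mu w_\nu]&=0-\tfrac12\tau\bar r,&\mathcal E_2[iF']&=-r\bar r+\tfrac32\bar r .
\end{aligned}\tag{16}$$

In each sum the first term comes from $m_D^2$ and the second from $m\hat q$.

Table I lists the diagrams. In rows 1 and 2 the gluon ends on the $D$ line and on the outgoing quark, respectively. If it ends on the incoming quark the result is independent of $m_D$ and cancels. In the other rows it ends on the dipole.

**Table I.** Dipole insertions in the chain. Each row contributes $\mathcal N_d\int d\tau\,(\text{weight})\,\tau\mathcal E$, taken for $b$ minus $s$. A factor $P_L$ on the right is understood.

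| | Field acts on | Structure | Weight | $\tau\mathcal E$ |
|---|---|---|---|---|
| 1 | dipole | $\Sigma(m_DP_R+mP_L)S_D(p)\gamma^\nu S_D(q)\gamma_\nu$ | $C_FC\,\Pi$ | $1-r^2$ |
| 2 | dipole | $\gamma^\nu S_d(q)\Sigma\mathcal Q\gamma_\nu$ | $(C_F-n)C\,\Pi$ | $-r^2$ |
| 3 | $D$ line | $X^\nu\dfrac{2m_D^2\Sigma+m\{\hat q,\Sigma\}}{4(q^2-m_D^2)^2}\gamma_\nu$ | $(A_d-n)C_8\Pi$ | $\bar r^2(r+\frac12)$ |
| 4 | external legs | $mp^2$ term of $X^\nu\mathcal Q\gamma_\nu$ | $A_dC_8\Pi$ | $3\bar r^2(r+\frac12)$ |
| 5 | loop, parity-odd part | $Z=\frac3{2\tau}(iF'-M/\tau)$ | $(2A_u-n)C_8h$ | $\frac32\bar r(2-r)$ |
| 6 | gluon and parity-even part of loop | $Z=-2i\Pi'F+\eta N/\tau^2$ | $nC_8$ | $\bar r[\tau\Pi'(3-r)-\eta]$ |
| 7 | derivative in the dipole | $-\Pi'[\hat v,\gamma^\nu]\mathcal Q\gamma_\nu$ | $nC_8$ | $\frac12\tau\Pi'\bar r(1+3r)$ |

We integrate rows 6 and 7 by parts, using $\tau r'=-r\bar r$. Up to terms independent of $r$, their sum becomes $\Pi(\frac32r^2+r^3)+\frac32hr$.

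For the $u$ quark, the diagrams without dipoles follow by exchanging up-type and down-type quarks. This reverses the sign of $J$. The intermediate top decouples from the chain ($r_t=1$), and the outer loop of the nested diagram is summed over $(12)=(sd),(bs),(db)$. We denote this sum by $\sum$. It removes any term of the form $f(m_1)-f(m_2)$.

The dipoles now sit in the nested diagram. Write the mass-odd part of the resulting current as $U_{\mu\nu}a^\nu/(128\pi^4)$. Comparison with the penguin insertion shows that it contributes $3\mathcal N_u\sum\int d\tau\,\mathcal E_1[U]$.

Suppose first that the dipole absorbs the gluon. With the field on line 1 or line 2, $U$ is the mass-odd part of

$$\begin{aligned}
&A_dC_8\int_0^1\frac{x\,dx}{2\Delta_{12}}\,\mathrm{tr}\,\gamma_\mu P_L\Big(\tfrac14\bar xm_2^2\{\hat k,\Sigma\}X_\nu-\tfrac12xm_1^2\Sigma X_\nu\hat k\Big),\\
&(A_d-n)C_8\int_0^1\frac{\bar x\,dx}{2\Delta_{12}}\,\mathrm{tr}\,\gamma_\mu P_L\Big(\tfrac12\bar xm_2^2\hat kX_\nu\Sigma-\tfrac14xm_1^2X_\nu\{\hat k,\Sigma\}\Big).
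\end{aligned}\tag{17}$$

The four traces have $\mathcal E_1=-8,\,4,\,12,\,-8$. After subtracting the terms with $m_1\leftrightarrow m_2$, the two integrals give $\tau\rho'$ and $2\tau\rho'-\frac12R$. Define $I_1=\sum\int d\tau\,R=2\sum\int d\tau\,\rho$. These diagrams then add $C_8(\frac32n-2A_d)I_1$ to $\sum\int d\tau\,\mathcal E_1[U]$.

The remaining terms of $U$ are those where the dipole absorbs the external field, and a commutator term proportional to $nF'$. Since Eq. (17) is transverse in $\nu$, so is their sum. We can therefore use Rosenberg's device [12] and fix the coefficients of $F$ and $F'$ from the convergent ones of $v_\mu k_\nu$ and $w_\mu k_\nu$. Equation (14) is replaced by the rule

$$v_\mu k_\nu\to-1,\qquad w_\mu k_\nu\to-\tfrac12,\qquad k_\mu v_\nu\to-\tfrac12,$$

with all other structures set to zero.

With the gluon on line 1, the loop is

$$i\int\frac{d^4l}{(2\pi)^4}\,\frac{\mathrm{tr}\,\gamma_\mu P_L\big[(\hat l+\hat k)\gamma_\nu(m_2^2\hat l\Sigma+m_1^2\Sigma\hat l)+m_1^2\gamma_\nu(m_2^2\Sigma+\hat l\Sigma\hat l)\big]}{[(l+k)^2-m_1^2](l^2-m_1^2)(l^2-m_2^2)},\tag{18}$$

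with weight $(C_F-n)C$. Reversing the trace shows that the gluon on line 2 gives the same mass-odd part with $F'\to-F'$, and weight $C_FC$.

Feynman parametrization sets $l\to-xk$ in the terms we keep. It supplies to $U$ the factor $\frac1{2\delta}\int dx\,\ln(\Delta_{11}/\Delta_{12})$, where $\delta=m_1^2-m_2^2$. Under the rule above, the traces with $\hat k\gamma_\nu\hat k\Sigma$, $\hat k\gamma_\nu\Sigma\hat k$ and $\gamma_\nu\hat k\Sigma\hat k$ give $(-12,4,0)$. After $F'\to-F'$ they give $(-4,4,8)$.

Let $\Lambda=\frac{m_1^2+m_2^2}{\delta}\ln(\Delta_{11}\Delta_{22}/\Delta_{12}^2)$. Up to terms removed by $\sum$, line 1 then gives $2\int dx\,x\bar x\Lambda$, and the two lines together give $\int dx\,\Lambda-2\rho$. We call their summed $\tau$ integrals $I_3$ and $-I_2$, so that these diagrams add $-C_FCI_2-nC_8I_3$. Integrating over $\tau$ first, we find

$$\begin{aligned}
I_1&=2\sum\Big[m_1^2\,\mathrm{Li}_2\big(1-\tfrac{m_2^2}{m_1^2}\big)-m_2^2\,\mathrm{Li}_2\big(1-\tfrac{m_1^2}{m_2^2}\big)\Big],\\
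I_2&=\sum\frac4\delta\Big[m_1^4\,\mathrm{Li}_2\big(1-\tfrac{m_2^2}{m_1^2}\big)+m_2^4\,\mathrm{Li}_2\big(1-\tfrac{m_1^2}{m_2^2}\big)\Big],\\
I_3&=\sum\frac{2m_1^2m_2^2}{\delta}\Big[\frac{m_1^2+m_2^2}{\delta}\ln\frac{m_1^2}{m_2^2}-2\Big].
\end{aligned}\tag{19}$$

Collecting all terms, we obtain for the down quark

$$\boxed{\begin{aligned}\mathcal D_d=\mathcal N_d\int_0^\infty d\tau\,\Big\{&(A_u-\tfrac n2)\big[\mathcal W_{uct}(r_b^2-r_s^2)+(\Pi_s-\Pi_b)R_{cu}\big]\\
&+(\Pi_c-\Pi_u)\big[f_1(r_b)-f_1(r_s)\big]+(h_c-h_u)\big[f_2(r_b)-f_2(r_s)\big]\Big\},\end{aligned}}\tag{20}$$

where

$$\begin{aligned}
f_1(r)&=-2C_FC\,r^2+C_8\big[2A_d(2r^3-3r^2)+4nr^2\big],\\
f_2(r)&=C_8\big[3A_u(r^2-3r)+\tfrac32n(4r-r^2)\big],
\end{aligned}$$

and for the up quark

$$\boxed{\begin{aligned}\mathcal D_u=-\mathcal N_u\Big\{&(A_d-\tfrac n2)\int_0^\infty d\tau\,\big[\mathcal W_{dsb}(1-r_c^2)+(\Pi_c-\Pi_t)(R_{sd}+R_{bs}+R_{db})\big]\\
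&+3C_FC\,I_2+C_8\big[(6A_d-\tfrac92n)I_1+3nI_3\big]\Big\}.\end{aligned}}\tag{21}$$

The strange quark moments are given by Eq. (20) with $\mathcal N_d\to-\mathcal N_s$ and $m_s\to m_d$ inside the integral. Equation (20) vanishes manifestly for $m_c=m_u$ or $m_b=m_s$. Equation (21) vanishes when any two down-type masses coincide.

To compare with earlier work we write

$$\frac{d_d}e=\frac{m_dm_c^2\alpha_sG_F^2J}{108\pi^5}\,\Phi_d,\qquad\frac{d_u}e=\frac{m_um_s^2\alpha_sG_F^2J}{216\pi^5}\,\Phi_u,\tag{22}$$

and define $\tilde\Phi_{d,u}$ from $\tilde d_{d,u}$ with the same prefactors. Let $Z_d$ and $Z_u$ be the integrals of the square brackets containing $\mathcal W$ in Eqs. (20) and (21). Let $H_k$ and $Y_k$ be the integrals of $r_b^k-r_s^k$ multiplied by $h_c-h_u$ and by $\Pi_c-\Pi_u$. From here on, integrals are in units of $m_c^2$ for the $d$ quark and of $m_s^2$ for the $u$ quark. Then

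$$\begin{aligned}
\Phi_d&=Z_d-3C_7Y_2+C_8(3Y_2-2Y_3+3H_2-9H_1),\\
\tilde\Phi_d&=\tfrac{21}{32}Z_d+C_8\big(6Y_3-\tfrac{21}4Y_2+\tfrac{63}{32}H_2-\tfrac{27}8H_1\big),\\
\Phi_u&=Z_u-9C_7I_2+6C_8I_1,\\
\tilde\Phi_u&=-\tfrac{21}{16}Z_u-C_8\big(9I_2+\tfrac{45}{16}I_1+\tfrac{81}8I_3\big).
\end{aligned}\tag{23}$$

Put $L_{ab}=\ln(m_a^2/m_b^2)$. For $m_u=m_s=0$,

$$Z_d=(L_{Wb}+\tfrac53-\tfrac32E_0)H_2-H_L-Y_2+Y_R .$$

Here $H_L$ is $H_2$ with an extra factor $\ln(\tau/m_b^2)$ in the integrand, and $Y_R$ is the integral of $(\Pi_s-\Pi_b)R_{cu}$.

These integrals can be expanded to all orders in $m_c^2/m_b^2$. We use the Mellin representation

$$h_c=\int\frac{d\epsilon}{2\pi i}\,\frac{\pi}{\sin\pi\epsilon}\,B(1-\epsilon,1-\epsilon)\Big(\frac{m_c^2}\tau\Big)^{\epsilon},\qquad0<\mathrm{Re}\,\epsilon<1,$$

where $B$ is Euler's beta function. The representation of $\Pi_c-\Pi_u$ has an extra factor $3(1-\epsilon)/[\epsilon(3-2\epsilon)]$, and the $\tau$ integrals are again beta functions. Define $\varphi(y)=e^{-yL_{bc}}\Gamma(1+2y)/\Gamma(1+y)^2$ and $\psi=(1+y)\varphi$. Closing the contour gives sums over $y=0,1,2,\dots$, convergent for $2m_c<m_b$:

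$$\begin{aligned}
&H_1=\sum_y\partial_y^2\varphi,\qquad H_2=\sum_y\partial_y^2\psi,\qquad Y_2=\sum_y\partial_y^2\frac{3y\varphi}{2y-1},\qquad Y_3=\tfrac54Y_2+\tfrac34(H_2-H_1),\\
&H_L=\sum_y\Big(\tfrac13\partial_y^3\psi-\tfrac{2\pi^2}3\partial_y\psi-\partial_y^2\varphi\Big),\qquad Y_R=\sum_y\mathrm{Res}\,\frac{12\pi^2e^{-yL_{bc}}B(2+y,2+y)}{y^2\sin^2\pi y}.
\end{aligned}\tag{24}$$

With $L=L_{bc}$, the $y=0$ terms are

$$\begin{aligned}
&H_1=L^2+\tfrac{\pi^2}3,\qquad H_2=L^2-2L+\tfrac{\pi^2}3,\qquad Y_2=6L-12,\\
&H_L=-\tfrac13L^3+\tfrac{\pi^2}3L-\tfrac{2\pi^2}3-4\zeta_3,\\
&Y_R=-\tfrac13L^3-\tfrac53L^2-\big(\tfrac{56}9+\tfrac{\pi^2}3\big)L-\tfrac{328}{27}-\tfrac{5\pi^2}9+4\zeta_3 .
\end{aligned}\tag{25}$$

For the $u$ quark take $m_d=0$ and $m_s\ll m_c\ll m_b$, and let $L=L_{bs}$. Then

$$I_1=L^2-2L-2+\tfrac{2\pi^2}3,\qquad I_2=-4L-4+\tfrac{4\pi^2}3,\qquad I_3=2L-4 .$$

Besides Eq. (25) with $(c,b)\to(s,c)$, we need three integrals, which follow from the same representations:

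$$\begin{aligned}
&\int d\tau\,(\Pi_b-\Pi_d)h_s=\tfrac13L^3+\tfrac53L^2+\tfrac{56}9L+\tfrac{328}{27},\qquad\int d\tau\,h_b(\Pi_s-\Pi_d)=6L+6,\\
&\sum\int d\tau\,R\ln\frac{\tau}{m_b^2}=-\tfrac13L^3-\tfrac{2\pi^2}3+4\zeta_3 .
\end{aligned}$$

They give

$$\begin{aligned}
Z_u={}&-(L_{Wb}-\tfrac32E_0)I_1-L_{bc}(L_{cs}^2-2L_{cs})+\big(\tfrac{32}9-\tfrac{\pi^2}3\big)L_{bs}\\
&+\big(\tfrac{140}9+\pi^2\big)L_{cs}+\tfrac{260}{27}-\tfrac{22\pi^2}9-4\zeta_3 .
\end{aligned}\tag{26}$$

If we also let $m_t\to\infty$, Eq. (23) becomes

$$\begin{aligned}
\Phi_d\to{}&\big(L_{bc}^2-2L_{bc}+\tfrac{\pi^2}3\big)L_{Wb}+\tfrac58L_{bc}^2-\big(\tfrac{335}{36}+\tfrac{2\pi^2}3\big)L_{bc}-\tfrac{1231}{108}+\tfrac{7\pi^2}8+8\zeta_3,\\
\Phi_u\to{}&-I_1L_{Wb}-L_{bc}L_{cs}^2+2L_{bc}L_{cs}-\tfrac58L_{bs}^2-\big(\tfrac{259}{36}+\tfrac{\pi^2}3\big)L_{bs}\\
&+\big(\tfrac{140}9+\pi^2\big)L_{cs}-\tfrac{121}{108}+\tfrac{41\pi^2}{36}-4\zeta_3 .
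\end{aligned}\tag{27}$$

These are exactly Eqs. (5) and (6) of Ref. [7], with their invariant $\tilde\delta$ equal to $J$. The agreement in every coefficient tests all of our diagrams that are present for $n=0$.

The terms proportional to $n$ have two further checks. First, we recomputed Table I keeping the $\mathcal P\mathcal P$ term. Rows 1 and 2 become $\frac32r\bar r$ and $1-\frac32r-\frac12r^2$, and the coefficient of $\Pi$ from rows 6 and 7 becomes $r^3+2r^2-\frac32r$. The total is unchanged. Second, the double logarithm multiplying $C_8$ has the coefficient $\frac92n-6A$ for both quarks, where $A$ refers to the isospin partner, although it comes from different topologies.

The same calculation allows us to sum the powers $(\alpha_sL_{Wb})^k$. They are contained in the leading-order Wilson coefficients $C_{1,\dots,6}(m_b)$ [10]. We use the basis where $C_2=1$ at tree level and $C_{5,6}$ multiply the left-right penguin operators. These coefficients multiply two-loop diagrams without a virtual gluon, and only the product of a penguin and a current-current operator carries the phase. Such diagrams are those above with the gluon line contracted to a point.

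If all currents are left-handed, the contractions of $\gamma^\mu\hat q\gamma^\nu$ with $M$, $N$ and $F$ have $\mathcal E=0$. Only $C_5$ and $C_6$ therefore survive. For them the two lines of the loop contribute equally to $\mathcal E$, so the momentum integral is unchanged and only the color factor is new.

The products $C_2C_6$, $C_1C_5$ and $C_1C_6+C_2C_5$ have color weights in the ratio $3:3:1$ for the photon and $3:0:2$ for the gluon. Normalizing to the first-order values $C_6=-3C_5=-\alpha_sL_{Wb}/12\pi$, we find that the summation amounts to

$$\alpha_sL_{Wb}\to\begin{cases}-\dfrac{9\pi}2\,\big[3(C_2C_6+C_1C_5)+C_1C_6+C_2C_5\big]&\text{in }d_q,\\[8pt]-\dfrac{36\pi}7\,\big[3C_2C_6+2(C_1C_6+C_2C_5)\big]&\text{in }\tilde d_q .\end{cases}\tag{28}$$

For numerical values we take $x_t=4.1$, so that $E_0=0.2752$, $C_7=-0.1872$ and $C_8=-0.0947$. We use two sets of parameters:

- Set A is that of Ref. [7]: $(m_s,m_c,m_b,M_W)=(0.2,\,1.5,\,4.5,\,80)$ GeV.
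- Set B has running masses at the scale $m_b$: $(0.078,\,0.92,\,4.2,\,80.4)$ GeV, with $\alpha_s=0.224$.

The series (24), summed by hand, give

$$(H_1,H_2,Y_2,H_L,Y_R)=\begin{cases}(8.629,\ 4.170,\ 6.936,\ -4.275,\ -45.56)&\text{A},\\(12.997,\ 7.024,\ 9.963,\ -9.061,\ -66.55)&\text{B}.\end{cases}$$

We include the strange mass in Eq. (20) to first order in $m_s^2/m_c^2$. In units of this ratio it adds $12L_{cs}-L_{Wc}+\frac32E_0$ to $Z_d$. It subtracts $L_{cs}+2$, $1$, $L_{cs}+\frac53$ and $\frac12L_{cs}+\frac43$ from $H_1$, $H_2$, $Y_2$ and $Y_3$.

For the $u$ quark we set $m_d=0$ in the loops. A trapezoidal sum in $\ln\tau$ with step $\ln9$ gives $Z_u\simeq-121$ (A) and $-241$ (B), to about one percent. In Eq. (28) we use $\alpha_s(M_W)=0.120$, for which $C_{1,2,5,6}=-0.268,\ 1.117,\ 0.0079,\ -0.0341$.

**Table II.** The functions defined in Eq. (22).

| Set | Approximation | $\Phi_d$ | $\tilde\Phi_d$ | $\Phi_u$ | $\tilde\Phi_u$ |
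|---|---|---|---|---|---|
| A | expansion (27), Ref. [7] | $-3.6$ | | $-178$ | |
| A | Eqs. (20), (21) | $-9.3$ | $-9.6$ | $-166$ | $162$ |
| B | expansion (27) | $+2.4$ | | $-345$ | |
| B | Eqs. (20), (21) | $-3.5$ | $-7.8$ | $-309$ | $322$ |
| B | with the summation (28) | $+0.6$ | $-8.9$ | $-339$ | $305$ |

With the input of Ref. [7], the full three-loop $d_d$ is 2.6 times the expanded one. With running masses the expansion gives the wrong sign of the three-loop result. The two kinds of mass correction reinforce each other. For example, in set A the integral $Y_2$ grows from its asymptotic value 1.2 to 6.9. It enters $\Phi_d$ through the term $-(1+3C_7)Y_2$, which vanishes for an infinitely heavy top.

For set B, with $J=3.1\times10^{-5}$, $m_u=1.8$ MeV and $m_d=3.9$ MeV, the three-loop moments are

$$\begin{aligned}
d_d&\simeq-0.7\times10^{-35}\ e\,\text{cm},&\qquad\tilde d_d&\simeq-1.5\times10^{-35}\ \text{cm},\\
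d_u&\simeq-1\times10^{-36}\ e\,\text{cm},&\tilde d_u&\simeq+1\times10^{-36}\ \text{cm},\\
d_s&\simeq+1.4\times10^{-34}\ e\,\text{cm},&\tilde d_s&\simeq+3\times10^{-34}\ \text{cm}.
\end{aligned}\tag{29}$$

We close with the limitations of these results. Equations (20) and (21) omit terms of relative order $m_b^2/M_W^2$, and purely electroweak corrections. They also omit higher powers of the external mass, of relative order $m_{d,s}^2/m_c^2$ or $m_u^2/m_s^2$ up to logarithms. The $u$ quark integrals receive part of their value from $\tau\sim m_s^2$, where perturbation theory gives only an estimate.

The main uncertainty now comes from higher orders in QCD. In $\Phi_d$, terms of size 50 cancel to a few units, and the summation (28) alone moves the result through zero. We have not calculated the next-to-leading logarithms, so the sign of $d_d$ and $d_s$ beyond three loops remains open. The cancellation is milder for the chromoelectric moments, and the summation changes them by less than 15%. In all the approximations of Table II, the valence quark moments of both kinds stay well below the long-distance estimates of $d_n$ and far out of experimental reach.
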